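\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
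\newcommand{\SymG}{\mathfrak{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dual}{\text{\textexclamdown}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Sink}{Sink}

\title{Characters of free props and inversion of the box product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We compute the characters of free colored props and properads, and more generally of sums over acyclic graphs with any number of levels.
  The case of two levels gives the relative plethysm and box product formulas of Idrissi and Lindell.
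  We obtain an explicit inverse for the connected box product, which determines the character of a Koszul properad from that of its dual in every genus.
  In characteristic $\ell$, we show that the formula for connected graphs holds up to genus $\ell-2$, and that this bound is optimal.
  As an application, we give a product formula for the characters of the properads of Lie bialgebras and of involutive Lie bialgebras.
\end{abstract}

\tableofcontents

\section{Introduction}

A prop is a collection of operations, each with several inputs and several outputs, which can be composed along directed graphs without directed cycles.
A properad is the variant in which only connected graphs are used.
In characteristic zero, the underlying symmetric bimodule $\sM$ of such an object is determined by its character $\ch(\sM)$, a symmetric function in two sets of variables $x$ and $y$.

Idrissi and Lindell~\cite{IL} determined the effect on characters of composition along graphs with \emph{two levels}.
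Their Theorem~A treats the two-colored trees that define relative operads.
Their Theorem~B treats the box product $\boxtimes$ and the connected box product $\boxtimes_c$ of one-colored bimodules.
Free objects, bar constructions and minimal resolutions, on the other hand, involve acyclic graphs of unbounded height.
In this paper we prove a formula which covers these graphs and contains both theorems of~\cite{IL}.
We also determine how far the hypothesis on the characteristic can be weakened.

\paragraph{Free props and properads}

Let $\sM_1,\dots,\sM_r$ be symmetric bimodules with a finite set of colors, and let $S\subseteq\{1,\dots,r\}$.
Consider acyclic graphs whose vertices are distributed on $r$ levels, with those on level $i$ decorated by $\sM_i$.
Edges may run from any level to any lower level.
They may also run inside a level $i\in S$, where an arbitrary acyclic graph is thus allowed.
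We write $\cG^S(\sM_1,\dots,\sM_r)$ for the sum over these graphs and $\cG^S_c(\sM_1,\dots,\sM_r)$ for its connected part (Definition~\ref{def:levelled}).
To ensure convergence, we take our bimodules to be \emph{positive}, that is, graded by a positive weight and finite-dimensional in each weight.

The answer involves the plethystic exponential $\Exp$, its inverse $\Log$, and the associative product
\[
  F\star G=\sum_\lambda z_\lambda^{-1}\,\bigl(p_\lambda(y)^\perp F\bigr)\bigl(p_\lambda(x)^\perp G\bigr).
\]
We write $F^{\star-1}=\sum_{j\ge0}(1-F)^{\star j}$ for the inverse with respect to $\star$, and $\iota$ for the character of the unit bimodule $\sI$.

\begin{thmx}[Theorem~\ref{thm:main}]\label{thm:A}
  Let $\sM_1,\dots,\sM_r$ be positive colored bimodules over a field of characteristic zero.
  Set $\Phi_i=\Exp(\ch\sM_i)$ for $i\notin S$ and $\Phi_i=\Exp(-\ch\sM_i)^{\star-1}$ for $i\in S$.
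  Then
  \begin{align*}
    \ch\cG^S(\sM_1,\dots,\sM_r)&=\Phi_1\star\dots\star\Phi_r,\\
    \ch\cG^S_c(\sM_1,\dots,\sM_r)&=\Log(\Phi_1\star\dots\star\Phi_r).
  \end{align*}
  In particular, the free properad on a positive bimodule $\sM$ has character
  \[
    \iota+\Log\bigl(\Exp(-\ch\sM)^{\star-1}\bigr).
  \]
\end{thmx}

The results of~\cite{IL} follow from the case $r=2$, $S=\emptyset$ (Corollary~\ref{cor:two}).
The formula for free properads is the counterpart of the formulas of Getzler and Kapranov~\cite{GeK} for free cyclic and modular operads.
As in~\cite{GeK,IL}, we glue edges by means of the adjoints $p_\lambda^\perp$.
The further difficulty is that acyclicity is a global condition on a graph.
We impose it by an inclusion--exclusion over sinks, an idea used by Robinson~\cite{Rob} to count acyclic digraphs.
A similar cancellation underlies the acyclicity of Vallette's augmented bar construction~\cite{Val}.

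\paragraph{Koszul duality}

The series of Koszul dual operads are inverse to each other under composition~\cite{GiK,GeK}.
Vallette~\cite{Val} considered Poincar\'e series of Koszul properads, and Khoroshkin~\cite{Kho} recently proved a functional equation for the dimensions of Koszul dioperads, where only graphs of genus zero occur.
In positive genus, graphs have automorphisms, and the dimensions of $\sM$ and $\sN$ no longer determine those of $\sM\boxtimes_c\sN$.
We therefore work with the equivariant Euler characteristic $\chi$.
For a bisymmetric function $\varphi$, let $T(\varphi)$ be the matrix of coefficients of $s_\lambda(x)s_\nu(y)$ in $\Exp(\varphi)$.

\begin{thmx}[Theorem~\ref{thm:group}, Corollary~\ref{cor:koszul}]\label{thm:B}
  The series $\iota+f$, with $f$ of positive weight, form a group under $\boxtimes_c$, and $T$ is a faithful matrix representation of this group.
  If $\sP$ is a finitely generated Koszul properad over a field of characteristic zero, with Koszul dual coproperad $\sP^\dual$, then
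  \[
    T(\chi(\sP))=T(\chi(\sP^\dual))^{-1},
    \qquad
    \chi(\sP)=\iota+\Log\bigl(\Exp(\chi(\sP^\dual)-\iota)^{\star-1}\bigr).
  \]
\end{thmx}

The relation $\chi(\sP)\boxtimes_c\chi(\sP^\dual)=\iota$ can also be read off from Vallette's Koszul complex and~\cite[Theorem~B]{IL}.
Theorem~\ref{thm:B} solves it explicitly, in a form which resembles the numerical criterion of Beilinson, Ginzburg and Soergel for Koszul rings~\cite{BGS}.

\paragraph{Positive characteristic}

Over a field of positive characteristic, we replace characters by Brauer characters.
A bimodule is \emph{reduced} if each of its operations has at least one input and one output.

\begin{thmx}[Theorem~\ref{thm:modular}, Proposition~\ref{prop:sharp}]\label{thm:C}
  For reduced positive bimodules over a field of characteristic $\ell>0$, the formula of Theorem~\ref{thm:A} for connected graphs holds for Brauer characters in genus $g\le\ell-2$.
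  In genus $\ell-1$, the Brauer characters of $\sM$ and $\sN$ do not even determine the dimensions of $\sM\boxtimes_c\sN$.
\end{thmx}

\paragraph{Applications}

Let $\sP_0$ be the properad of Lie bialgebras and $\sP_1$ that of involutive Lie bialgebras.
We write $\sP_\varepsilon(m,n;g)$ for the space of operations of genus $g$ with $m$ outputs and $n$ inputs.
Let $\mu$ be the M\"obius function, let $(a)_j=a(a+1)\cdots(a+j-1)$, and set
\begin{equation}\label{eq:ad}
  a_d=\frac1d\sum_{j\mid d}\mu(d/j)\,p_j,
  \qquad
  {}_2F_0(a,b;z)=\sum_{j\ge0}(a)_j(b)_j\frac{z^j}{j!}.
\end{equation}

\begin{thmx}[Theorem~\ref{thm:lieb}, Corollaries~\ref{cor:free} and~\ref{cor:growth}]\label{thm:D}
  In characteristic zero, for $\varepsilon\in\{0,1\}$, we have
  \[
    \sum_{m,n\ge1,\ g\ge0}q^{m+n+g-1}\ch\sP_\varepsilon(m,n;g)
    =\Log\prod_{d\ge1}{}_2F_0\bigl(a_d(x),a_d(y);\,d\,q^d(1-\varepsilon q^d)\bigr).
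  \]
  Let $N=m+n+g-1$.
  If every prime factor of $N$ exceeds $m$ and $n$, then $\sP_\varepsilon(m,n;g)$ is a free $\Bbbk[\SymG_m\times\SymG_n]$-module.
  For fixed $m,n$ and $g\to\infty$,
  \[
    \dim\sP_\varepsilon(m,n;g)\sim e^{-\varepsilon}\,mn\,(N-2)!\,(\log N)^{m+n-2}.
  \]
\end{thmx}

The dimensions in genus zero were computed by Khoroshkin~\cite{Kho}.
For $\varepsilon=0$, one could also approach the character by combining~\cite{IL} with the factorization of $\sP_0$ into cobrackets followed by brackets~\cite{EE,Val}.
The involutivity relation destroys this factorization.
We use instead the resolution of Campos, Merkulov and Willwacher~\cite{CMW}.
To our knowledge, no formula for the dimensions of $\sP_1$ in all genera was previously available.
Appendix~\ref{sec:app} lists some values.

\paragraph{Conventions}

The ground field $\Bbbk$ has characteristic zero, except in Section~\ref{sec:modular}.
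We fix a finite set $C$ of colors and finitely many variables $t_1,t_2,\dots$.
Vector spaces have a cohomological $\bZ$-grading, which obeys the Koszul sign rule, and a \emph{weight} grading by multi-indices $w=(w_1,w_2,\dots)$ with $w_i\in\bN$, which produces no signs.
We write $t^w=\prod_it_i^{w_i}$.
The length of a partition $\lambda$ is denoted by $l(\lambda)$.

\section{Symmetric functions and colored bimodules}

This section fixes notation.
We refer to~\cite[Chap.~I]{Mac} for symmetric functions and to~\cite{Val} for props and properads.

\subsection{Bisymmetric functions}

A \emph{colored partition} is a family $\lambda=(\lambda^c)_{c\in C}$ of partitions.
Colored partitions are the cycle types of color-preserving permutations of finite colored sets, and we let $z_\lambda=\prod_cz_{\lambda^c}$ be the order of the corresponding centralizer.
Let $\Lambda_x=\bQ[p_k(x_c):k\ge1,\,c\in C]$ be the ring of symmetric functions in one alphabet $x_c$ for each color.
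It has the bases $p_\lambda(x)=\prod_cp_{\lambda^c}(x_c)$ and $s_\lambda(x)=\prod_cs_{\lambda^c}(x_c)$.
The Schur basis is orthonormal for the scalar product $\langle p_\lambda,p_\nu\rangle=z_\lambda\delta_{\lambda\nu}$.
The adjoint of multiplication by $p_k(x_c)$ is $p_k(x_c)^\perp=k\,\partial/\partial p_k(x_c)$, and $p_\lambda(x)^\perp$ is the corresponding product of derivations.

We work in the ring
\[
  R=(\Lambda_x\otimes\Lambda_y)[\hbar^{\pm1}][[t_1,t_2,\dots]],
\]
and let $\fm\subset R$ be the ideal generated by the $t_i$.
Let $\hat R\supset R$ be the ring of all formal series in the power sums and the $t_i$, with coefficients in $\bQ[\hbar^{\pm1}]$.
The \emph{Adams operation} $\psi_k$ is the continuous $\bQ$-algebra endomorphism with $p_j\mapsto p_{jk}$ in each alphabet, $\hbar\mapsto\hbar^k$ and $t_i\mapsto t_i^k$.
The formulas
\[
  \Exp(f)=\exp\sum_{k\ge1}\frac{\psi_k(f)}k,
  \qquad
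  \Log(F)=\sum_{k\ge1}\frac{\mu(k)}k\,\psi_k(\log F)
\]
define inverse bijections between the series in $\hat R$ with constant term $0$ and those with constant term $1$.
They restrict to bijections between $\fm$ and $1+\fm$.
We set
\[
  \iota=\sum_{c\in C}p_1(x_c)p_1(y_c),
  \qquad
  \Omega=\Exp(\iota)=\sum_\lambda\frac{p_\lambda(x)p_\lambda(y)}{z_\lambda}=\sum_\lambda s_\lambda(x)s_\lambda(y).
\]

\subsection{Symmetric bimodules and graphs}

\begin{definition}
  A \emph{(colored symmetric) bimodule} $\sM$ assigns a graded vector space $\sM(A,B)$ to each pair of finite colored sets, the outputs $A$ and the inputs $B$, functorially in color-preserving bijections.
  It is of \emph{finite type} if, in each weight, the sum of the $\sM(A,B)$ over isomorphism classes of pairs $(A,B)$ is finite-dimensional.
  It is \emph{positive} if it is moreover zero in weight $0$.
  It is \emph{reduced} if $\sM(A,B)=0$ whenever $A$ or $B$ is empty.
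\end{definition}

Positivity is a bookkeeping device.
Any bimodule which is finite-dimensional in each arity becomes positive if we place $\sM(A,B)$ in weight $|A|+|B|+1$.
One can set $t=1$ afterwards in any character whose coefficients are polynomials in $t$.

The unit $\sI$ has one operation of weight $0$ from $c$ to $c$ for each color $c$.
The horizontal product is
\[
  (\sM\otimes\sN)(A,B)=\bigoplus_{A=A_1\sqcup A_2,\ B=B_1\sqcup B_2}\sM(A_1,B_1)\otimes\sN(A_2,B_2).
\]
We set $\Sym(\sM)=\bigoplus_{j\ge0}(\sM^{\otimes j})_{\SymG_j}$ and $\Alt^j(\sM)=(\sM^{\otimes j}\otimes\sgn_j)_{\SymG_j}$.

A \emph{graph} $\Gamma$ has a finite, possibly empty, set of vertices.
Each vertex $v$ has finite colored sets $\Out(v)$ and $\In(v)$ of half-edges.
An edge runs from an output to an input of the same color, and each half-edge lies on at most one edge.
The remaining half-edges are the \emph{legs}.
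An \emph{$(A,B)$-graph} is a graph whose output and input legs are identified with $A$ and $B$.
Isomorphisms must respect these identifications, so $\Aut(\Gamma)$ fixes every leg.
A graph is \emph{acyclic} if it has no directed cycle.
Connected graphs are nonempty by convention, and their \emph{genus} is their first Betti number.

\begin{definition}\label{def:levelled}
  Let $r\ge1$ and $S\subseteq\{1,\dots,r\}$.
  An \emph{$S$-levelled graph} is an acyclic graph together with a map $\lev$ from its vertices to $\{1,\dots,r\}$ such that, for every edge from $v$ to $v'$,
  \[
    \lev(v')<\lev(v)\qquad\text{or}\qquad\lev(v')=\lev(v)\in S.
  \]
  Isomorphisms must preserve levels.
  Given bimodules $\sM_1,\dots,\sM_r$, we set
  \[
    \cG^S(\sM_1,\dots,\sM_r)(A,B)=\bigoplus_{[\Gamma]}\Bigl(\bigotimes_v\sM_{\lev(v)}(\Out(v),\In(v))\Bigr)_{\Aut(\Gamma)},
  \]
  where the sum runs over isomorphism classes of $S$-levelled $(A,B)$-graphs.
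  The summand spanned by connected graphs is denoted by $\cG^S_c(\sM_1,\dots,\sM_r)$.
\end{definition}

If the $\sM_i$ are positive, then the weight bounds the number of vertices and their arities, so $\cG^S$ is of finite type and $\cG^S_c$ is positive.
Decomposing graphs into connected components gives
\begin{equation}\label{eq:components}
  \cG^S(\sM_1,\dots,\sM_r)\cong\Sym\bigl(\cG^S_c(\sM_1,\dots,\sM_r)\bigr).
\end{equation}

\begin{example}\label{ex:free}
  For $r=1$ we have $\cG^\emptyset(\sM)=\Sym(\sM)$, while $\cG(\sM)\coloneqq\cG^{\{1\}}(\sM)$ is the sum over all acyclic graphs.
  The free properad on $\sM$ is $\Free(\sM)=\sI\oplus\cG_c(\sM)$, and the free prop is $\Sym(\sI)\otimes\cG(\sM)$.
\end{example}

\begin{example}\label{ex:box}
  The connected box product $\sM\boxtimes_c\sN$ is the summand of $\cG^\emptyset_c(\sM,\sN)$ in which no input on level $1$ and no output on level $2$ is a leg.
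  The box product $\sM\boxtimes\sN$ is defined by the same condition on all graphs with at least one edge.
  Erasing the vertices decorated by $\sI$ gives
  \[
    (\sI\oplus\sM)\boxtimes_c(\sI\oplus\sN)\cong\sI\oplus\cG_c^\emptyset(\sM,\sN).
  \]
\end{example}

\subsection{Character map}

The graded trace of an endomorphism is $\sum_{d,w}(-\hbar)^dt^w\tr_{d,w}$, where $\tr_{d,w}$ is its trace in degree $d$ and weight $w$.

\begin{definition}\label{def:ch}
  Let $\sM$ be of finite type, and let $\tr_\sM(\lambda,\nu)$ be the graded trace on $\sM(A,B)$ of an element of $\Aut(A)\times\Aut(B)$ of cycle type $(\lambda,\nu)$.
  The \emph{character} of $\sM$ is
  \[
    \ch(\sM)=\sum_{\lambda,\nu}\tr_\sM(\lambda,\nu)\,\frac{p_\lambda(x)p_\nu(y)}{z_\lambda z_\nu}\in R,
  \]
  and its \emph{Euler characteristic} is $\chi(\sM)=\ch(\sM)|_{\hbar=1}$.
\end{definition}

For one color, this is the character of~\cite{IL}.
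We use the following standard identities (see~\cite[Chap.~I]{Mac} and~\cite[\S\S7--8]{GeK}), where $\sM$ is positive in the last two:
\begin{equation}\label{eq:standard}
  \begin{gathered}
    \ch(\sM\otimes\sN)=\ch(\sM)\ch(\sN),\qquad
    \ch\Sym(\sM)=\Exp(\ch\sM),\\
    \sum_{j\ge0}(-1)^j\ch\Alt^j(\sM)=\Exp(-\ch\sM).
  \end{gathered}
\end{equation}
The first is the formula for an induced character.
The other two follow from it and from the following fact: an automorphism $\gamma$ of a tensor product which cyclically permutes its $k$ factors has graded trace $\psi_k(\tr\gamma^k)$, where $\gamma^k$ acts on one factor.

\section{Bisymmetric functions and acyclic graphs}

\subsection{The star product}

\begin{definition}
  The \emph{star product} of $F,G\in R$ is
  \[
    F\star G=\sum_\kappa z_\kappa^{-1}\,\bigl(p_\kappa(y)^\perp F\bigr)\bigl(p_\kappa(x)^\perp G\bigr),
  \]
  where $\kappa$ runs over colored partitions.
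  The sum is finite in each weight.
\end{definition}

This is the classical product of normally ordered differential operators; see~\cite{BF} for its relation to graphs.
Let $\cH=\Lambda_x[\hbar^{\pm1}][[t_1,t_2,\dots]]$.
By an \emph{operator} we mean a continuous endomorphism of $\cH$ which is linear in $\hbar$ and the $t_i$.
We associate to $F\in R$ the operator $\hat F$ obtained by replacing each monomial $p_\lambda(x)p_\nu(y)$ by $p_\lambda(x)\,p_\nu(x)^\perp$.
An operator $X$ is determined by its \emph{kernel}
\[
  \cK(X)=\sum_\lambda z_\lambda^{-1}(Xp_\lambda)(x)\,p_\lambda(y)=\sum_\nu(Xs_\nu)(x)\,s_\nu(y)\in\hat R.
\]

\begin{lemma}\label{lem:operator}
  We have $\widehat{F\star G}=\hat F\hat G$ and $\cK(\hat F)=\Omega F$.
  The product $\star$ is associative with unit $1$, and $1+\fm$ is a group, with inverse $F^{\star-1}=\sum_{j\ge0}(1-F)^{\star j}$.
\end{lemma}

\begin{proof}
  Write $p=p_k(x_c)$ and $\partial=\partial/\partial p$.
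  For a polynomial $u$, the Leibniz rule gives
  \[
    (k\partial)^a\circ u=\sum_{j\ge 0}\frac1{k^jj!}\,\bigl((k\partial)^ju\bigr)\cdot\frac{k^j\,a!}{(a-j)!}\,(k\partial)^{a-j}.
  \]
  The right side is the operator associated to the star product of $p_k(y_c)^a$ and $u$.
  The first identity follows by applying this to each pair $(k,c)$.
  Next, $\cK(\hat F)$ is obtained by applying $\hat F$ to $\Omega$ in the $x$-variables.
  Since $p_\nu(x)^\perp\Omega=p_\nu(y)\Omega$, it equals $\Omega F$.
  In particular $F\mapsto\hat F$ is injective, so $\star$ is associative.
  The geometric series converges because $(1-F)^{\star j}\in\fm^j$.
\end{proof}

The star product is the character of partial gluing.
For bimodules $\sM$ and $\sN$, set
\[
  (\sM\star\sN)(A,B)=\bigoplus_{\substack{A=A_1\sqcup A_2\\B=B_1\sqcup B_2}}\ \bigoplus_{[J]}\bigl(\sM(A_1,B_1\sqcup J)\otimes\sN(A_2\sqcup J,B_2)\bigr)_{\Aut(J)},
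\]
where $[J]$ runs over isomorphism classes of finite colored sets.

\begin{lemma}\label{lem:glue}
  If $\sM$ and $\sN$ are of finite type, then $\ch(\sM\star\sN)=\ch(\sM)\star\ch(\sN)$.
\end{lemma}

\begin{proof}
  The operator $p_\kappa^\perp$ sends $p_\nu/z_\nu$ to $p_{\nu'}/z_{\nu'}$ if $\nu=\nu'\cup\kappa$, and to $0$ if $\nu$ does not contain the parts of $\kappa$.
  Let $\rho\in\Aut(J)$ have cycle type $\kappa$.
  It follows that $p_\kappa(y)^\perp\ch(\sM)$ is the character of the bimodule $\sM(-,-\sqcup J)$ twisted by $\rho$, by which we mean that $\rho$ is inserted in every trace.
  Likewise, $p_\kappa(x)^\perp\ch(\sN)$ is the twisted character of $\sN(-\sqcup J,-)$.
  By the formula for induced characters, their product is the twisted character of the horizontal product of these two bimodules.
  The character of the $\Aut(J)$-coinvariants is the average over $\rho$, and the proportion of elements of type $\kappa$ is $z_\kappa^{-1}$.
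  Summing over $[J]$ gives the result.
\end{proof}

\subsection{Character of levelled graphs}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
  Let $\sM_1,\dots,\sM_r$ be positive bimodules with characters $f_1,\dots,f_r$, and let $S\subseteq\{1,\dots,r\}$.
  Set $\Phi_i=\Exp(f_i)$ for $i\notin S$ and $\Phi_i=\Exp(-f_i)^{\star-1}$ for $i\in S$.
  Then
  \begin{align*}
    \ch\cG^S(\sM_1,\dots,\sM_r)&=\Phi_1\star\dots\star\Phi_r,\\
    \ch\cG^S_c(\sM_1,\dots,\sM_r)&=\Log(\Phi_1\star\dots\star\Phi_r).
  \end{align*}
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:cut}
  We have $\cG^S(\sM_1,\dots,\sM_r)\cong\mathsf X\star\mathsf Y$, where $\mathsf X$ is the sum over $S$-levelled graphs contained in level $1$, and $\mathsf Y$ is the sum over those contained in levels $2,\dots,r$.
\end{lemma}

\begin{proof}
  Let $\Gamma$ be an $S$-levelled $(A,B)$-graph, and let $J$ be the colored set of its edges which run from a higher level to level $1$.
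  Cutting these edges gives decompositions $A=A_1\sqcup A_2$ and $B=B_1\sqcup B_2$, an $(A_1,B_1\sqcup J)$-graph $\Gamma_1$ on level $1$, and an $(A_2\sqcup J,B_2)$-graph $\Gamma_2$ on the other levels.
  Conversely, gluing such data creates no directed cycle, since all new edges run from $\Gamma_2$ to $\Gamma_1$.
  These constructions are inverse equivalences of groupoids, and the space of decorations of $\Gamma$ is the tensor product of those of $\Gamma_1$ and $\Gamma_2$.
  The sum in Definition~\ref{def:levelled} is the colimit over the groupoid of graphs.
  Computing it first over $(\Gamma_1,\Gamma_2)$ and then over $J$ gives $\mathsf X\star\mathsf Y$.
\end{proof}

\begin{lemma}\label{lem:sink}
  If $\sM$ is positive, then $\Exp(-\ch\sM)\star\ch\cG(\sM)=1$.
\end{lemma}

\begin{proof}
  For an acyclic graph $\Gamma$, let $\sM(\Gamma)$ be its space of decorations, and let $\Sink(\Gamma)$ be the set of vertices from which no edge starts.
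  For $r=2$, a $\{2\}$-levelled graph is the same as an acyclic graph together with a set of sinks, which forms level $1$.
  The bimodule $\Alt^j(\sM)$ is the sum over graphs with $j$ vertices and no edges, with decorations twisted by the sign representation of the set of vertices.
  The equivalence in the proof of Lemma~\ref{lem:cut} therefore gives
  \[
    \bigl(\Alt^j(\sM)\star\cG(\sM)\bigr)(A,B)\cong\bigoplus_{[\Gamma]}\Bigl(\sM(\Gamma)\otimes{\textstyle\bigwedge^j}\,\Bbbk^{\Sink(\Gamma)}\Bigr)_{\Aut(\Gamma)},
  \]
  where $\Gamma$ runs over acyclic $(A,B)$-graphs.

  Exterior multiplication by the sum of all sinks turns the right sides, for $j\ge0$, into a complex of bimodules.
  Its differential preserves the weight and the internal degree.
  A nonempty acyclic graph has a sink, so $\bigwedge^\bullet\Bbbk^{\Sink(\Gamma)}$ is exact unless $\Gamma$ is empty.
  Taking coinvariants preserves exactness, so only the empty graph contributes to the cohomology.
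  The complex is finite-dimensional in each weight, whence
  \[
    \sum_{j\ge0}(-1)^j\ch\bigl(\Alt^j(\sM)\star\cG(\sM)\bigr)=1.
  \]
  We conclude by Lemma~\ref{lem:glue} and~\eqref{eq:standard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $r=1$, the first formula is~\eqref{eq:standard} if $S=\emptyset$.
  If $S=\{1\}$, it follows from Lemma~\ref{lem:sink}, since $1+\fm$ is a group.
  Lemmas~\ref{lem:cut} and~\ref{lem:glue} give the general case by induction on $r$.
  The second formula follows from the first by~\eqref{eq:components} and~\eqref{eq:standard}.
\end{proof}

Together with Example~\ref{ex:free}, this proves Theorem~\ref{thm:A}.
It also shows that the free prop on $\sM$ has character $\Omega\cdot\Exp(-\ch\sM)^{\star-1}$.
Let us now recover the results of~\cite{IL}, for any finite set of colors.

\begin{corollary}\label{cor:two}
  Let $\sM,\sN$ be positive, with characters $f,f'$.
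  Then
  \begin{equation}\label{eq:two}
    \Exp\bigl(\ch(\sM\boxtimes_c\sN)\bigr)=\sum_\kappa z_\kappa^{-1}\bigl(p_\kappa(y)^\perp\Exp f\bigr)\big|_{y=0}\,\bigl(p_\kappa(x)^\perp\Exp f'\bigr)\big|_{x=0},
  \end{equation}
  and $\ch(\sM\boxtimes\sN)$ is the sum of the terms with $\kappa\neq\emptyset$.
  If all operations of $\sN$ have one output, so that $f'=\sum_cp_1(x_c)f'_c(y)$, then $\ch(\sM\boxtimes_c\sN)$ is obtained from $f$ by the substitution $p_k(y_c)\mapsto\psi_k(f'_c)$.
\end{corollary}

\begin{proof}
  Take three copies $C_0,C_1,C_2$ of $C$.
  Give $\sM$ outputs in $C_0$ and inputs in $C_1$, and give $\sN$ outputs in $C_1$ and inputs in $C_2$.
  The condition of Example~\ref{ex:box} then says that no leg has its color in $C_1$.
  We thus obtain~\eqref{eq:two} from Theorem~\ref{thm:main}, with $r=2$ and $S=\emptyset$, by setting the variables of $C_1$ to zero.
  The term $\kappa=\emptyset$ is the character of the graphs without edges.

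  In the last case, $\Exp f'=\exp\sum_{k,c}p_k(x_c)\psi_k(f'_c)/k$, so $p_k(x_c)^\perp$ acts on it as multiplication by $\psi_k(f'_c)$.
  By Taylor's formula, the right side of~\eqref{eq:two} is the result of the stated substitution in $\Exp f$.
  This substitution commutes with the Adams operations, hence with $\Exp$.
\end{proof}

For one color, the first part is the formula of~\cite[Theorem~B]{IL}.
For two colors, the second part contains the relative plethysm of~\cite[Theorem~A]{IL}.

\subsection{Inversion of the connected box product}

\begin{definition}
  For $f,f'\in\fm$, we set
  \[
    (\iota+f)\boxtimes_c(\iota+f')=\iota+\Log(\Exp f\star\Exp f'),
    \qquad
    T(\iota+f)=\widehat{\Exp f}.
  \]
\end{definition}

By Lemma~\ref{lem:operator}, the operator $T(\varphi)$ has kernel $\Exp(\varphi)$.
Its matrix in the Schur basis is therefore the matrix described in the introduction.

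\begin{theorem}\label{thm:group}
  The set $\iota+\fm$ is a group under $\boxtimes_c$, with unit $\iota$, and $T$ is an injective homomorphism to the group of invertible operators.
  The inverse of $\iota+f$ is $\iota+\Log(\Exp(f)^{\star-1})$.
  For positive bimodules $\sM$ and $\sN$, we have
  \begin{align*}
    \ch\bigl((\sI\oplus\sM)\boxtimes_c(\sI\oplus\sN)\bigr)&=(\iota+\ch\sM)\boxtimes_c(\iota+\ch\sN),\\
    \ch\Free(\sM)&=(\iota-\ch\sM)^{-1}.
  \end{align*}
\end{theorem}

\begin{proof}
  The bijection $\iota+f\mapsto\Exp f$ identifies $(\iota+\fm,\boxtimes_c)$ with $(1+\fm,\star)$, so the first two assertions follow from Lemma~\ref{lem:operator}.
  The two identities are Theorem~\ref{thm:main} applied to Examples~\ref{ex:box} and~\ref{ex:free}.
\end{proof}

\begin{example}
  Let $\sM$ have one color and one generator, of arity $(1,1)$, degree $0$ and weight $1$.
  Then $T(\iota-\ch\sM)$ sends $p_\lambda$ to $\prod_i(1-t^{\lambda_i})\,p_\lambda$.
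  The inverse operator is $T(\iota/(1-t))$, as expected for a polynomial algebra in one variable.
\end{example}

\begin{corollary}\label{cor:koszul}
  Let $\sP$ be a properad of finite type, and let $(\Free(\sE),\partial)\to\sP$ be a quasi-isomorphism, where $\sE$ is positive and all maps preserve weights.
  Then $\chi(\sP)$ is the inverse of $\iota-\chi(\sE)$ for $\boxtimes_c$.

  In particular, let $\sP$ be a Koszul properad with a finite-dimensional space of generators, weighted by the number of generators.
  Then $\chi(\sP)$ and $\chi(\sP^\dual)$ are inverse to each other.
\end{corollary}

\begin{proof}
  In each weight, $\Free(\sE)$ is a finite-dimensional complex, so $\chi(\sP)=\chi(\Free(\sE))$.
  Now set $\hbar=1$ in Theorem~\ref{thm:group}.
  A Koszul properad is resolved by the cobar construction of $\sP^\dual$~\cite{Val}.
  Here $\sE$ is the part of $\sP^\dual$ of positive weight, shifted by one degree, so that $\iota-\chi(\sE)=\chi(\sP^\dual)$.
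\end{proof}

This completes the proof of Theorem~\ref{thm:B}.

\section{Positive characteristic}\label{sec:modular}

In this section, $\Bbbk$ is a field of characteristic $\ell>0$ and all bimodules are reduced.
We define $\ch^{\mathrm{Br}}(\sM)\in R$ as in Definition~\ref{def:ch}, using Brauer characters and omitting the pairs $(\lambda,\nu)$ which have a part divisible by $\ell$.
Its coefficients are rational, because a permutation is conjugate to every generator of the group it generates.

\subsection{Genus and automorphisms}

The genus can be extracted from Theorem~\ref{thm:main} by means of an additional weight variable $u$.
Give each $\sM_i(A,B)$ the $u$-weight $|A|-1$.
A connected $(A,B)$-graph of genus $g$ then has $u$-weight
\begin{equation}\label{eq:genus}
  \sum_v\bigl(|\Out(v)|-1\bigr)=|A|+\#\text{edges}-\#\text{vertices}=|A|+g-1.
\end{equation}
Accordingly, the \emph{genus $g$ part} of a series is the sum of its terms whose $u$-degree exceeds their $x$-degree by $g-1$.

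\begin{lemma}\label{lem:aut}
  Let $\Gamma$ be a connected acyclic $(A,B)$-graph in which every vertex has an input and an output.
  If $\ell$ divides $|\Aut(\Gamma)|$, then $\Gamma$ has genus at least $\ell-1$.
\end{lemma}

\begin{proof}
  Let $\gamma\in\Aut(\Gamma)$ have order $\ell$.
  It moves some half-edge and fixes the legs, so it moves some edge.
  By the hypotheses on $\Gamma$, this edge lies on a directed path $\pi$ from a vertex with an input leg to a vertex with an output leg.
  Both endpoints are fixed by $\gamma$, so $\zeta=\gamma\pi-\pi$ lies in $H_1(\Gamma;\bQ)$.
  If $\zeta$ were zero, then $\gamma$ would preserve the directed path $\pi$ and hence fix each of its edges.
  Thus $\zeta\ne0$.
  It is annihilated by $1+\gamma+\dots+\gamma^{\ell-1}$, which is an irreducible polynomial in $\gamma$ over $\bQ$.
  Therefore $\zeta,\gamma\zeta,\dots,\gamma^{\ell-2}\zeta$ are linearly independent.
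\end{proof}

\subsection{Brauer characters of connected graphs}

\begin{theorem}\label{thm:modular}
  Let $\sM_1,\dots,\sM_r$ be reduced and positive.
  Define $\Phi_i$ as in Theorem~\ref{thm:main}, with $f_i=\ch^{\mathrm{Br}}(\sM_i)$.
  For $g\le\ell-2$, the Brauer character of the genus $g$ summand of $\cG_c^S(\sM_1,\dots,\sM_r)$ is obtained from the genus $g$ part of $\Log(\Phi_1\star\dots\star\Phi_r)$ by setting all power sums $p_k$ with $\ell\mid k$ to zero.
\end{theorem}

\begin{proof}
  Fix $(A,B)$ and an element $\sigma\in\Aut(A)\times\Aut(B)$ of order prime to $\ell$.
  For a connected $S$-levelled $(A,B)$-graph $\Gamma$, let $\Aut_\sigma(\Gamma)$ be the set of automorphisms of the unlabelled levelled graph which induce $\sigma$ on the legs.
  It is empty or a coset of $\Aut(\Gamma)$.
  For bimodules over $\bQ$, the graded trace of $\sigma$ on the genus $g$ summand is
  \begin{equation}\label{eq:trace}
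    \sum_{[\Gamma]}\frac1{|\Aut(\Gamma)|}\sum_{\gamma\in\Aut_\sigma(\Gamma)}\ \prod_O\psi_{|O|}\Bigl(\tr\bigl(\gamma^{|O|}\bigm|\sM_{\lev(v_O)}(\Out(v_O),\In(v_O))\bigr)\Bigr).
  \end{equation}
  Here $\Gamma$ has genus $g$, the product runs over the orbits $O$ of $\gamma$ on the vertices, and $v_O$ is any vertex of $O$.
  Indeed, only the summands preserved by $\sigma$ contribute, the trace on coinvariants is an average over the coset, and each orbit contributes the factor recalled after~\eqref{eq:standard}.

  We claim that~\eqref{eq:trace} also holds over $\Bbbk$ for Brauer traces.
  We may assume that $\Bbbk$ is algebraically closed.
  By Lemma~\ref{lem:aut}, the group $\Aut(\Gamma)$ has order prime to $\ell$.
  If $\Aut_\sigma(\Gamma)$ is nonempty, then it generates an extension of $\langle\sigma\rangle$ by $\Aut(\Gamma)$, whose order is again prime to $\ell$.
  Representations of a group of order prime to $\ell$ lift uniquely to the Witt vectors of $\Bbbk$, and the Brauer character is the character of the lift~\cite[\S\S15.5, 18.1]{Ser}.
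  Coinvariants are then the image of the averaging idempotent, so they commute with reduction, and the Brauer trace on coinvariants is the average over the coset.
  Moreover, the action of $\gamma$ on the tensor product over an orbit $O$ can be lifted by lifting the action of $\gamma^{|O|}$ on the factor at $v_O$.
  This gives the same factor for each orbit and proves the claim.

  Now fix a weight $w$.
  Only finitely many triples (arity, degree, weight) of the $\sM_i$ contribute in weight $w$.
  Let $W$ be the finite-dimensional $\bQ$-vector space of tuples $(f_1,\dots,f_r)$ supported on these triples.
  The coefficients of $t^w$ in~\eqref{eq:trace} are polynomial functions on $W$, and so are those in $\Log(\Phi_1\star\dots\star\Phi_r)$.
  By Theorem~\ref{thm:main}, the two expressions for the trace of $\sigma$ agree on characters of bimodules over $\bQ$.
  These characters form the $\bN$-span of a basis of $W$, which is Zariski dense.
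  The two expressions thus agree on all of $W$, and in particular at $f_i=\ch^{\mathrm{Br}}(\sM_i)$.
\end{proof}

The recoloring in Corollary~\ref{cor:two} shows that the formula for $\sM\boxtimes_c\sN$ holds in the same range.
This range contains genus zero for every $\ell$, and it cannot be enlarged.

\begin{proposition}\label{prop:sharp}
  There are reduced positive bimodules $\sM,\sM',\sN$ with $\ch^{\mathrm{Br}}(\sM)=\ch^{\mathrm{Br}}(\sM')$ such that $\sM\boxtimes_c\sN$ and $\sM'\boxtimes_c\sN$ have different dimensions in arity $(1,1)$ and genus $\ell-1$.
\end{proposition}

\begin{proof}
  We use one color and place all three bimodules in weight $1$.
  Let $\sN$ be the trivial representation in arity $(\ell,1)$.
  Let $\sM$ be $\Bbbk[\SymG_\ell]$ in arity $(1,\ell)$, and let $\sM'$ be the direct sum of its composition factors.
  The only graph of arity $(1,1)$ has two vertices joined by $\ell$ edges, and its genus is $\ell-1$.
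  It contributes the $\SymG_\ell$-coinvariants of $\sM(1,\ell)$, respectively of $\sM'(1,\ell)$.
  The former have dimension $1$.
  The latter have dimension at least $2$, since the trivial module occurs both as the augmentation quotient and as the line spanned by $\sum_{\sigma\in\SymG_\ell}\sigma$, which lies in the augmentation ideal.
\end{proof}

\section{Applications}

We return to characteristic zero, take one color, and set $\hbar=1$.

\subsection{Characters of the properads of Lie bialgebras}

The properad $\sP_0$ is generated in degree $0$ by a skew-symmetric bracket and a skew-symmetric cobracket, subject to the Jacobi, co-Jacobi and cocycle relations.
The properad $\sP_1$ is its quotient by the relation $[-,-]\circ\Delta=0$.
We let $t_1$ count cobrackets and $t_2$ count brackets, and we set $q=t_1t_2$.
By~\eqref{eq:genus} and its analogue for inputs, $\sP_\varepsilon(m,n;g)$ has weight $(m+g-1,n+g-1)$.

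We use the following resolutions.

\begin{theorem}[\cite{MV,Val} for $\varepsilon=0$; {\cite[\S2]{CMW}} for $\varepsilon=1$]\label{thm:resolution}
  There is a quasi-isomorphism $(\Free(\sE_\varepsilon),\partial)\to\sP_\varepsilon$, where $\sE_\varepsilon$ has one copy of $\sgn_m\otimes\sgn_n$ in arity $(m,n)$ and degree $3-m-n-2a$ for each triple $(m,n,a)\ne(1,1,0)$ with $m,n\ge1$ and $a\ge0$.
  For $\varepsilon=0$, only $a=0$ occurs.
  The differential preserves the sum of the genus of a graph and the labels $a$ of its vertices.
\end{theorem}

We give the generator $(m,n,a)$ the weight $(m+a-1,n+a-1)$.
Then $\sE_\varepsilon$ is positive and the resolution preserves weights.

\begin{theorem}\label{thm:lieb}
  With the notation~\eqref{eq:ad}, we have
  \[
    \sum_{m,n\ge1,\ g\ge0}q^{m+n+g-1}\ch\sP_\varepsilon(m,n;g)
    =\Log\prod_{d\ge1}{}_2F_0\bigl(a_d(x),a_d(y);\,d\,q^d(1-\varepsilon q^d)\bigr),
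  \]
  where the characters on the left are taken without weights.
\end{theorem}

\begin{proof}
  We factor the operator $T(\iota-\chi(\sE_\varepsilon))$ and invert each factor.
  For $i=1,2$, set
  \[
    \alpha_i=\sum_{m\ge1}(-t_i)^{m-1}e_m=\frac{1-\Exp(-t_ip_1)}{t_i},
    \qquad
    \beta_i=-\frac{\Log(1-t_ip_1)}{t_i},
  \]
  where $e_m$ is the elementary symmetric function.
  Theorem~\ref{thm:resolution} gives
  \begin{equation}\label{eq:generators}
    \iota-\chi(\sE_\varepsilon)=\frac{\alpha_1(x)\,\alpha_2(y)}{1-\varepsilon q}.
  \end{equation}

  Let $U_i$ and $V_i$ be the multiplicative operators defined by $p_k\mapsto\psi_k(\alpha_i)$ and $p_k\mapsto\psi_k(\beta_i)$.
  They commute with the Adams operations and are the identity modulo $t_i$.
  Since $V_i(\alpha_i)=(1-\Exp(-t_i\beta_i))/t_i=p_1$, we have $V_i=U_i^{-1}$.
  The coefficient of $t_i^j$ in $U_i$ or $V_i$ is homogeneous of degree $j$, so these operators have adjoints $U_i^*$ and $V_i^*$ for the scalar product.
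  For any operator $X$, and any operator $Y$ which has an adjoint,
  \begin{equation}\label{eq:adjoint}
    \cK(XY^*)=\sum_\lambda z_\lambda^{-1}(Xp_\lambda)(x)\,(Yp_\lambda)(y),
  \end{equation}
  as one sees by pairing both sides with $p_\nu(y)$.
  Finally, let $D$ be the operator with $Dp_\lambda=\delta_\lambda p_\lambda$, where $\delta_\lambda=\prod_j(1-\varepsilon q^{\lambda_j})$.

  The plethystic exponential of~\eqref{eq:generators} is
  \[
    \sum_\lambda z_\lambda^{-1}\delta_\lambda^{-1}(U_1p_\lambda)(x)\,(U_2p_\lambda)(y),
  \]
  so that $T(\iota-\chi(\sE_\varepsilon))=U_1D^{-1}U_2^*$.
  By Corollary~\ref{cor:koszul}, we get $T(\chi(\sP_\varepsilon))=V_2^*DV_1$.
  Applying~\eqref{eq:adjoint} again gives
  \begin{equation}\label{eq:exp-P}
    \Exp(\chi(\sP_\varepsilon))=\sum_\lambda z_\lambda^{-1}\delta_\lambda\,(V_2^*p_\lambda)(x)\,(V_1^*p_\lambda)(y).
  \end{equation}

  It remains to compute $V_i^*p_\lambda$.
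  Write $a_d(x/t_i)$ for the result of replacing $p_j$ by $t_i^{-j}p_j(x)$ in $a_d$.
  By~\eqref{eq:adjoint} and the definition of $\Log$,
  \begin{align*}
    \cK(V_i^*)
    &=\exp\sum_{j\ge1}\frac{p_j(x)\,\psi_j(\beta_i)(y)}j
    =\exp\Bigl(-\sum_{j,k\ge1}\frac{\mu(k)}{jk}\,\frac{p_j(x)}{t_i^{j}}\,\log\bigl(1-t_i^{jk}p_{jk}(y)\bigr)\Bigr)\\
    &=\prod_{d\ge1}\bigl(1-t_i^dp_d(y)\bigr)^{-a_d(x/t_i)}.
  \end{align*}
  If $\lambda$ has $j_d$ parts equal to $d$, then $z_\lambda=\prod_dd^{j_d}j_d!$, and the binomial series gives
  \[
    V_i^*p_\lambda=\prod_{d\ge1}(d\,t_i^d)^{j_d}\,\bigl(a_d(x/t_i)\bigr)_{j_d}.
  \]
  The sum~\eqref{eq:exp-P} therefore factors as
  \[
    \Exp(\chi(\sP_\varepsilon))=\prod_{d\ge1}{}_2F_0\bigl(a_d(x/t_2),a_d(y/t_1);\,d\,q^d(1-\varepsilon q^d)\bigr).
  \]
  Now substitute $p_j(x)\mapsto t_2^jp_j(x)$ and $p_j(y)\mapsto t_1^jp_j(y)$.
  This commutes with $\Exp$, and it turns the factor $t_1^{m+g-1}t_2^{n+g-1}$ in front of $\ch\sP_\varepsilon(m,n;g)$ into $q^{m+n+g-1}$.
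\end{proof}

\subsection{Character values and growth}

Let $j!\,\tau(m,n,j)$ be the number of pairs of permutations in $\SymG_j$ which have $m$ and $n$ cycles respectively and generate a transitive subgroup.
Since $(a)_j$ counts permutations by their number of cycles, the exponential formula gives the classical expansion
\begin{equation}\label{eq:log}
  \log{}_2F_0(a,b;z)=\sum_{m,n,j\ge1}\tau(m,n,j)\,a^mb^nz^j.
\end{equation}

\begin{proposition}\label{prop:values}
  Let $N=m+n+g-1$, and let $\sigma\in\SymG_m\times\SymG_n$ have cycle type $(\lambda,\nu)$.
  Set $l=l(\lambda)$ and $l'=l(\nu)$, and let $b_1,\dots,b_{l+l'}$ be the parts of $\lambda$ and $\nu$.
  The trace of $\sigma$ on $\sP_\varepsilon(m,n;g)$ is
  \begin{equation}\label{eq:values}
    l!\,l'!\sum_{k,d}\frac{\mu(k)}k\prod_{i=1}^{l+l'}\Bigl(\frac{b_i}d\,\mu\bigl(\tfrac{kd}{b_i}\bigr)\Bigr)\sum_{N'/2\le j\le N'}(-\varepsilon)^{N'-j}\binom j{N'-j}d^j\,\tau(l,l',j),
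  \end{equation}
  where $N'=N/(kd)$ and $0^0=1$.
  The outer sum runs over all $k,d\ge1$ such that $kd\mid N$ and $k\mid b_i\mid kd$ for every $i$.
\end{proposition}

\begin{proof}
  The trace is $z_\lambda z_\nu$ times the coefficient of $q^Np_\lambda(x)p_\nu(y)$ in Theorem~\ref{thm:lieb}.
  By~\eqref{eq:log}, the series there equals
  \[
    \sum_{k,d}\frac{\mu(k)}k\sum_{l,l',j}\tau(l,l',j)\,\psi_k(a_d(x))^l\,\psi_k(a_d(y))^{l'}\bigl(d\,q^{kd}(1-\varepsilon q^{kd})\bigr)^j.
  \]
  We have $\psi_k(a_d)=d^{-1}\sum_{k\mid b\mid kd}\mu(kd/b)\,p_b$.
  Hence $p_\lambda$ can only occur in its $l(\lambda)$th power, and it does so only if $k\mid\lambda_i\mid kd$ for all $i$.
  In that case, $z_\lambda$ times its coefficient is $l(\lambda)!\prod_i(\lambda_i/d)\,\mu(kd/\lambda_i)$.
  The same holds for $\nu$.
  Expanding the last factor by the binomial theorem gives~\eqref{eq:values}.
\end{proof}

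\begin{corollary}\label{cor:free}
  The trace of $\sigma$ on $\sP_\varepsilon(m,n;g)$ vanishes unless $\sigma^{N}=1$.
  If every prime factor of $N$ exceeds $m$ and $n$, then $\sP_\varepsilon(m,n;g)$ is a free $\Bbbk[\SymG_m\times\SymG_n]$-module.
\end{corollary}

\begin{proof}
  The sum~\eqref{eq:values} is empty unless every $b_i$ divides $N$.
  Under the second hypothesis, this forces $\sigma=1$.
  A character which vanishes away from the identity is an integer multiple of the regular character.
\end{proof}

\begin{corollary}\label{cor:growth}
  Fix $m,n\ge1$.
  As $g\to\infty$, we have
  \[
    \dim\sP_\varepsilon(m,n;g)\sim e^{-\varepsilon}\,mn\,(N-2)!\,(\log N)^{m+n-2}.
  \]
  The multiplicity of an irreducible representation $W$ of $\SymG_m\times\SymG_n$ is asymptotic to this number times $\dim W/(m!\,n!)$.
\end{corollary}

\begin{proof}
  We first estimate $\tau(m,n,j)$.
  Let $L_j=1+\log j$, and let $c(j,m)$ be the number of permutations in $\SymG_j$ with $m$ cycles.
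  From $c(j,m)=(j-1)!\,e_{m-1}(1,\frac12,\dots,\frac1{j-1})$, we get
  \[
    c(j,m)\le(j-1)!\,L_j^{m-1},
    \qquad
    c(j,m)\sim\frac{(j-1)!\,(\log j)^{m-1}}{(m-1)!}.
  \]
  An intransitive pair preserves a subset of some size $0<i<j$.
  At most $m\,(i-1)!\,(j-i-1)!\,L_j^{m-2}$ permutations with $m$ cycles preserve a given such subset.
  The number of intransitive pairs is thus at most
  \[
    mn\,L_j^{m+n-4}\,j!\sum_{i=1}^{j-1}\frac{(i-1)!\,(j-i-1)!}{i(j-i)}\le mn\,L_j^{m+n-4}\,j!\,(j-2)!,
  \]
  which is $o(c(j,m)\,c(j,n))$.
  It follows that
  \begin{equation}\label{eq:tau}
    \tau(m,n,j)\le\frac{(j-1)!}j\,L_j^{m+n-2},
    \qquad
    \tau(m,n,j)\sim\theta_j\coloneqq\frac{(j-1)!\,(\log j)^{m+n-2}}{j\,(m-1)!\,(n-1)!}.
  \end{equation}

  The term $k=d=1$ of~\eqref{eq:values} occurs only for $\sigma=1$, and it equals
  \[
    m!\,n!\sum_{0\le i\le N/2}(-\varepsilon)^i\binom{N-i}i\tau(m,n,N-i).
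  \]
  By~\eqref{eq:tau}, the ratio $\binom{N-i}i\tau(m,n,N-i)/\theta_N$ tends to $1/i!$ for fixed $i$.
  It is also $O(1/i!)$ uniformly in $N$ and $i\le N/2$, because
  \[
    i!\binom{N-i}i\le(N-i)^i\le\frac{(N-1)!}{(N-i-1)!}
    \qquad\text{and}\qquad
    \frac N{N-i}\le2.
  \]
  By dominated convergence, this term is asymptotic to $e^{-\varepsilon}m!\,n!\,\theta_N$, which is asymptotic to the expression in the statement.

  In every other term of~\eqref{eq:values}, we have $j\le N/2$ and $dj\le N$.
  Since $\tau(l,l',j)\le j!$ and $\binom j{N'-j}\le2^j$, each triple $(k,d,j)$ contributes $O((2N)^{N/2})$.
  There are at most $N^3$ triples, so their total is $o((N-2)!)$.
  This proves the first claim.
  It also shows that the trace of any $\sigma\ne1$ is negligible compared with the dimension, which gives the second claim by the orthogonality of characters.
\end{proof}

In particular, in every fixed arity, the ratio $\dim\sP_1(m,n;g)/\dim\sP_0(m,n;g)$ tends to $1/e$.

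\appendix
\section{Computations}\label{sec:app}

Table~\ref{tab:dim} is obtained by evaluating~\eqref{eq:values} at $\sigma=1$.
It shows, for instance, that the first nonzero unary operation of $\sP_1$ beyond the identity has genus $4$ and is unique up to a scalar.
The column $g=0$ agrees with Khoroshkin's formula $(m+n-2)!^2/((m-1)!\,(n-1)!)$ for the dioperad of Lie bialgebras~\cite{Kho}.

\begin{table}[htbp]
  \centering
  \begin{tabular}{l|rrrrrrr}
    $g$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
    $\sP_0(1,1;g)$ & 1 & 1 & 1 & 2 & 5 & 22 & 103\\
    $\sP_1(1,1;g)$ & 1 & 0 & 0 & 0 & 1 & 5 & 25\\ \hline
    $\sP_0(1,2;g)$ & 1 & 2 & 5 & 20 & 89 & 504 & 3256\\
    $\sP_1(1,2;g)$ & 1 & 0 & 0 & 4 & 21 & 134 & 909\\ \hline
    $\sP_0(2,2;g)$ & 4 & 17 & 76 & 396 & 2376 & 16490 & 129564\\
    $\sP_1(2,2;g)$ & 4 & 5 & 20 & 114 & 704 & 5019 & 40176
  \end{tabular}
  \caption{Dimensions of the properads of Lie bialgebras ($\sP_0$) and of involutive Lie bialgebras ($\sP_1$).}
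  \label{tab:dim}
\end{table}

\end{document}
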